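\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{proposi}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defini}[theo]{Definition}
\newtheorem{hypo}[theo]{Hypothesis}
\newtheorem{exam}[theo]{Example}

\newcommand{\RM}{\mathbb{R}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\col}{\operatorname{Col}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bd}{\operatorname{bdim}}
\newcommand{\bo}{\mathrm{b}}
\newcommand{\gbo}{\widetilde{\mathrm{b}}}
\newcommand{\gpath}{\widetilde{\Pi}}

\title{Tiling groupoids and Bratteli multi-diagrams:\\
a short proof of the border equivalence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

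\begin{abstract}
Julien and Savinien attached to a substitution tiling space a Bratteli multi-diagram, with one
diagram for the faces of each dimension. Their main theorem states that border equivalence of paths
is an \'etale relation, homeomorphic to the orbit equivalence relation of the transversal. We give a
short proof under the same hypotheses. We follow one point of $\RM^d$ through the hierarchy of
supertiles and record, at each level, the smallest face containing it. The resulting path identifies
the two relations as well as their topologies.

Two of the original definitions are taken in the sense in which the original proofs use them. We
show by examples that the theorem fails if either is read to the letter.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

This article concerns the description, by finite combinatorial data, of the orbits of a substitution
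tiling space.

\subparagraph{Bratteli diagrams}
A Bratteli diagram is a graph whose vertices are arranged in finite layers, with edges from each
layer to the next. Two infinite paths are \emph{tail equivalent} if they agree from some depth on.
Once equipped with an order, such diagrams model all minimal homeomorphisms of the Cantor
set~\cite{HPS92}.

\subparagraph{Tilings}
In an aperiodic substitution tiling, each tile lies in an increasing sequence of supertiles.
Recording this sequence, with collars, identifies the canonical transversal $\Xi$ with the path
space of a Bratteli diagram~\cite{Kel95}. The inverse identification is the \emph{Robinson map}.
Tail equivalence only relates tiles which end up in the same supertile. When the supertiles do not
exhaust $\RM^d$, one class of the orbit equivalence relation $\Rr_\Xi$ splits into several tail
classes, and the problem is to glue them back together.

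\subsection{Previous work}

Matui~\cite{Mat06} studied the borders between tail classes of planar tilings. Bellissard, Julien and
Savinien~\cite{BJS10} recovered $\Rr_\Xi$ by adding to the diagram edges labelled by translation
vectors. Julien and Savinien~\cite{JS10} then removed the vectors. They use one diagram $\Bb^j$ for
the faces of each dimension $j$, and declare two paths of $\Bb^d$ equivalent when their borders of
least dimension are tail equivalent. This defines a relation $\Rr_\Bb$, whose topology is given by
\emph{generalized paths}, along which the dimension may increase. All our references to~\cite{JS10}
are to its arXiv version.

Adjacency of tiles has also been read from their addresses by automata
(Goodman-Strauss~\cite{GS04}, Tatham~\cite{Tat25}) and by self-similar inverse semigroups (Walton and
Whittaker~\cite{WW21}). Decompositions of the tiling groupoid by dimension are used to compute
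$K$-theory in~\cite{JS15,Liu22}. We know of no other proof of the theorem of~\cite{JS10}.

\subsection{Present work}

We prove the main result of~\cite{JS10} (Theorem 4.9 and Corollary 4.10 there; Theorem~\ref{thm-main}
and Corollary~\ref{cor-etale} below).

\medskip
\noindent\textbf{Theorem} \emph{For a primitive, strongly aperiodic, cellular substitution with finite
local complexity, the Robinson map induces a homeomorphism from $\Rr_\Bb$ onto $\Rr_\Xi$. In
particular $\Rr_\Bb$ is an \'etale equivalence relation.}
\medskip

The original proof constructs a tiling from each generalized path (Proposition 3.17 there), proves
border forcing for faces (Lemma 4.5), shows that the least border is unique up to tails (Lemmas 2.23
and 3.20), and passes from generalized paths to borders by a separate criterion (Remark 4.2). We need
none of these steps. We only compare faces of given tilings, by means of two observations.
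\begin{enumerate}[(a)]
\item If increasing sequences of decorated faces in two tilings define the same path, then the two
tilings differ by a translation (Lemma~\ref{lem-rigid}).
\item The smallest faces containing a point $u$ define a generalized path, and they lie inside every
other sequence of faces containing $u$ (Lemma~\ref{lem-point}).
\end{enumerate}
Taking $u$ in two supertiles gives the topology. Taking $u$ in a supertile and in a border of least
dimension shows that all the translates of a tiling share a least border.

Observation (a) is the collaring argument of~\cite{Kel95,AP98}, applied to faces as in~\cite{JS10}.
Lemma~\ref{lem-gap} and the two estimates in Proposition~\ref{prop-main} are versions of Lemma 2.25,
Corollary 4.7 and Lemma 4.8 of~\cite{JS10}, and are proved again here. The simplification comes from
the use of (b). The only outside input is Theorem~\ref{thm-recog}, which makes supertiles well defined
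and is also presupposed in~\cite{JS10}.

The statement calls for one warning. In the proofs of~\cite{JS10} (see those of Lemma 3.20,
Proposition 4.6 and Lemma 4.8), a path derived from a tiling is a nested sequence of faces of the
supertiles at the origin. Our definitions express this notion combinatorially (Lemma~\ref{lem-dict}).
The printed Definitions 3.13 and 3.16 of~\cite{JS10} do not quite express it, and with either of them
taken literally the theorem is false. Section~\ref{sect-compare} gives the counterexamples and
compares the two sets of definitions. It plays no part in the proof.

\subsection{Perspectives}

Primitivity enters only through Theorem~\ref{thm-recog}, and the cell structure only to give each face
a dimension. With covering dimension in its place, the proof applies unchanged to tiles with fractal
boundaries, an extension anticipated in~\cite[Section 1.4]{JS10}.

\section{Substitution tilings}

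We fix the setting, then introduce faces and prove two elementary facts about them.

\subsection{Tilings and supertiles}

A \emph{tile} is a labelled subset of $\RM^d$ homeomorphic to the closed $d$-ball, with a marked
interior point, its \emph{puncture}. All tiles are translates of finitely many prototiles, whose
diameters are at most $D$. A \emph{substitution} $\omega$ with factor $\lambda>1$ replaces each tile $t$
by a patch with support $\lambda t$, and satisfies $\omega(t+a)=\omega(t)+\lambda a$.

The \emph{tiling space} $\Omega$ consists of the tilings each of whose finite patches appears in some
$\omega^n(t)$. Two tilings are close if they agree on a large ball about the origin after a small
translation. The \emph{transversal} $\Xi\subset\Omega$ is the closed set of tilings with a puncture at
the origin. We keep the assumptions of~\cite{JS10}.

\begin{hypo}\label{hyp}
Tiles are finite CW-complexes, and a non-empty intersection of tiles of a tiling is a subcomplex of
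each of them. The substitution is primitive, and no tiling of $\Omega$ has a non-zero period. Up to
translation there are finitely many patches of any given size (\emph{finite local complexity}, FLC).
\end{hypo}

\begin{theo}[\cite{AP98,Sol98}]\label{thm-recog}
Under Hypothesis~\ref{hyp}, the space $\Omega$ is compact and metrizable, $\RM^d$ acts continuously on
it by translations, and $\omega:\Omega\to\Omega$ is a homeomorphism.
\end{theo}

The tiles of $T^{(n)}=\lambda^n\omega^{-n}(T)$, for $n\ge0$, are the \emph{tiles of level $n$} of $T$.
Note that $(T-a)^{(n)}=T^{(n)}-a$. A tile of level $n+1$ determines its subdivision into tiles of level
$n$, its \emph{children}, and each tile has one \emph{parent}. For $T\in\Xi$ we write $t_n(T)$ for the
tile of level $n$ containing the origin. The origin is interior to it, and its parent is $t_{n+1}(T)$.

\subsection{The orbit equivalence relation}

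Let $\Rr_\Xi$ be the set of pairs $(T,T-a)$ with both entries in $\Xi$. By aperiodicity the pair
determines $a$, and $\Rr_\Xi$ is topologized as the set of corresponding points $(T,a)$ of
$\Xi\times\RM^d$. This is the tiling groupoid $\Gamma_\Xi$.

The relation $\Rr_\Xi$ is \emph{\'etale}~\cite{Kel95}: product and inverse are continuous, the
diagonal is open, and both projections to $\Xi$ are local homeomorphisms. Indeed, by FLC each set
$\Xi_a=\Xi\cap(\Xi+a)$ is open in $\Xi$, and $\Xi_a\neq\emptyset$ for only finitely many $a$ in a bounded
region. So $\Rr_\Xi$ is the disjoint union of the graphs of the translations $\Xi_a\to\Xi_{-a}$, each
graph is open, and product and inverse amount to adding and negating vectors.

\begin{lemma}\label{lem-conv}
A sequence $(T_k,T_k-a_k)$ converges to $(T,T-a)$ in $\Rr_\Xi$ if and only if both coordinates converge
in $\Xi$ to those of $(T,T-a)$ and the sequence $(a_k)$ is bounded.
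\end{lemma}

\begin{proof}
The conditions are clearly necessary. If they hold, every accumulation point $b$ of $(a_k)$ satisfies
$T-b=T-a$, so that $b=a$. Hence $a_k\to a$.
\end{proof}

\subsection{Faces and chains}

\begin{defini}
A \emph{face of level $n$} of $T\in\Omega$ is a non-empty intersection $f$ of tiles of level $n$. It is
\emph{decorated} by its collar $\col(f)$, the set of tiles of level $n$ which meet $f$.

For faces $f,f'$ of levels $n,n+1$, we write $f\prec f'$ if $f\subset f'$ and every tile of level $n$
containing $f$ has a parent containing $f'$. A \emph{chain} of $T$ is a sequence
$f_m\prec f_{m+1}\prec\cdots$, where $f_n$ has level $n$.
\end{defini}

The dimension of a face is its dimension as a CW-complex. It equals the covering dimension, so it is
monotone under inclusion, also between different levels. The faces of dimension $d$ are the tiles.

For two faces of dimension $j$, the relation $f\prec f'$ says that $f$ occurs in the induced
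substitution $\omega_j$ of $f'$ \cite[Definition 2.19]{JS10}. In general it expresses that $f$ lies in
the interior of $f'$, and it depends only on the two decorated faces. A decorated face $f$ also
determines all the decorated faces of the same or lower level contained in it, because the tiles
meeting them belong to, or descend from, $\col(f)$.

\begin{lemma}\label{lem-gap}
There is $\rho>0$ such that any two faces of level $n$ of a tiling intersect as soon as their distance
is less than $\rho\lambda^n$. In particular, the collar of a face of level $n$ covers its open
$\rho\lambda^n$-neighbourhood.
\end{lemma}

\begin{proof}
By rescaling, assume $n=0$. By FLC, distances between faces take finitely many values in $[0,1]$. Choose
$\rho\le1$ below all the non-zero ones. Compact sets at distance zero intersect. The second claim
follows because tiles are faces.
\end{proof}

For $u\in\RM^d$, let $F_n(u)$ be the intersection of all the tiles of level $n$ of $T$ which contain $u$.

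\begin{lemma}\label{lem-point}
The faces $F_n(u)$ form a chain, and every face of level $n$ containing $u$ contains $F_n(u)$.
\end{lemma}

\begin{proof}
The second claim holds by definition. A tile of level $n+1$ containing $u$ has a child containing $u$,
hence it contains $F_n(u)$. Thus $F_n(u)\subset F_{n+1}(u)$. If a tile of level $n$ contains $F_n(u)$,
then its parent contains $u$, and so contains $F_{n+1}(u)$.
\end{proof}

\section{Multi-diagram}

We now set up the multi-diagram and translate its paths into chains.

\subsection{Vertices and edges}

Square brackets denote the class, under simultaneous translation, of a tuple of decorated faces of one
tiling of $\Omega$.

\begin{defini}\label{def-diagram}
At depth $n\ge0$, the \emph{multi-diagram} $\Bb$ has the following data.
\begin{enumerate}[(i)]
\item The \emph{vertices} are the classes $[f]$ of faces of level $n$.
\item The \emph{edges} are the classes $[f,f']$, with $f\prec f'$ of levels $n$ and $n+1$. Such an edge
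goes from $[f]$ to $[f']$. The faces of dimension $j$ and the edges between them form the Bratteli
diagram $\Bb^j$. An edge with $\dim f<\dim f'$ is called \emph{escaping}.
\item The \emph{horizontal edges} are the classes $[t,t',f,f']$, where $t\prec t'$ are tiles and
$f\prec f'$ are faces, of levels $n$ and $n+1$, with $f\subset t$ and $f'\subset t'$. Such an edge goes
from $[t,t']$ to $[f,f']$. It \emph{matches} the horizontal edge $[s,s',g,g']$ of depth $n+1$ if
$[t',f']=[s,g]$.
\end{enumerate}
\end{defini}

By FLC these sets are finite, and rescaling identifies all depths. The relation $\Rr_\Bb$ and its
topology will be defined from these finite sets and their incidences alone.

\subsection{Paths and the Robinson map}

A \emph{generalized path} from depth $m$ is a sequence $(z_n)_{n\ge m}$ of composable edges, escaping or
not, with $z_n$ at depth $n$. Their set is written $\gpath_{m,\infty}$. Since the dimension cannot decrease
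along it, a generalized path has a tail in some $\Bb^j$. We write $\Pi^d_\infty$ for the space of infinite
paths of $\Bb^d$ from depth $0$, with the product topology.

The \emph{code} of a chain $(f_n)_{n\ge m}$ is the generalized path $([f_n,f_{n+1}])_{n\ge m}$. For
$T\in\Xi$, let $x_T\in\Pi^d_\infty$ be the code of $(t_n(T))_{n\ge0}$.

\begin{lemma}\label{lem-rigid}
If chains $(f_n)_{n\ge m}$ of $T$ and $(f'_n)_{n\ge m}$ of $T'$ have the same code, then there is
$a\in\RM^d$ with $T'=T-a$ and $f'_m=f_m-a$.
\end{lemma}

\begin{proof}
For each $n$ there is $a_n$ such that $(f'_n,f'_{n+1})=(f_n,f_{n+1})-a_n$, collars included. Then
$f_{n+1}-a_n=f_{n+1}-a_{n+1}$. A non-empty compact set has no non-zero period, so all the $a_n$ equal one
vector $a$. Hence $T'$ and $T-a$ both contain the subdivision of $\col(f'_n)$ down to level $0$. By
Lemma~\ref{lem-gap} this patch covers the open $\rho\lambda^n$-neighbourhood of $f'_m$. Let $n\to\infty$.
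\end{proof}

The next fact is quoted in~\cite{JS10}. We include a proof, since it is now immediate.

\begin{proposi}[\cite{Kel95}]\label{prop-rob}
The map $T\mapsto x_T$ is a homeomorphism $\Xi\to\Pi^d_\infty$. Its inverse $\varphi$ is the Robinson map.
\end{proposi}

\begin{proof}
If $x_T=x_{T'}$, Lemma~\ref{lem-rigid} gives $T'=T-a$ and $t_0(T')=t_0(T)-a$. Both tiles are punctured
at the origin, so $a=0$. The class $[t_n(T),t_{n+1}(T)]$ is locally constant in $T$, because
$\omega^{-1}$ is continuous and the origin is interior to these tiles. So the map is injective and
continuous. Given a finite path, choose a tiling with a tile representing its last vertex, descend
through the children which the edges prescribe, and move the puncture of the last one to the origin.
This shows that the image is dense, and compactness of $\Xi$ concludes the proof.
\end{proof}

\subsection{Borders}

\begin{defini}\label{def-border}
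A generalized path $(z_n)_{n\ge m}$ is \emph{derived from} $x\in\Pi^d_\infty$ if there are horizontal
edges from $x_n$ to $z_n$, for $n\ge m$, each matching the next. Let $\gbo(x)$ be the set of generalized
paths derived from $x$. Those which lie in $\Bb^j$ form the \emph{$j$-th border} $\bo^j(x)$. The
\emph{border dimension} $\bd(x)$ is the least $j$ with $\bo^j(x)\neq\emptyset$.
\end{defini}

Note that $x\in\bo^d(x)$, and that tails of derived paths are derived.

\begin{lemma}\label{lem-dict}
The elements of $\gbo(x_T)$ are exactly the codes of the chains $(f_n)_{n\ge m}$ of $T$ such that
$f_n\subset t_n(T)$ for all $n\ge m$.
\end{lemma}

\begin{proof}
Write $t_n=t_n(T)$. Such a chain provides the matching edges $[t_n,t_{n+1},f_n,f_{n+1}]$. Conversely, a
horizontal edge leaving $[t_n,t_{n+1}]$ can be written $[t_n,t_{n+1},f_n,f'_n]$. Here $f_n\prec f'_n$ are
decorated faces of $T$ itself, since decorated tiles determine their faces. Matching says that
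$(t_{n+1},f'_n)$ is a translate of $(t_{n+1},f_{n+1})$. The translation preserves $t_{n+1}$, so it is zero
and $f'_n=f_{n+1}$.
\end{proof}

\section{Border equivalence}\label{sect-main}

For $m\ge0$, put
\[
K_m=\bigl\{(x,y)\in\Pi^d_\infty\times\Pi^d_\infty\ :\
\gbo(x)\cap\gbo(y)\cap\gpath_{m,\infty}\neq\emptyset\bigr\}.
\]

\begin{defini}[{\cite[Definitions 4.1 and 4.3]{JS10}}]\label{def-rel}
Paths $x,y\in\Pi^d_\infty$ are \emph{border equivalent}, written $x\sim y$, if they have the same border
dimension $j$ and some path of $\bo^j(x)$ is tail equivalent to some path of $\bo^j(y)$. Let $\Rr_\Bb$ be
the set of such pairs. Its topology is given by sequences: $(x^k,y^k)$ converges to $(x,y)$ if $x^k\to x$,
$y^k\to y$, and there is $m$ such that $(x^k,y^k)\in K_m$ for all large $k$.
\end{defini}

The following lemma produces all the common paths we need.

\begin{lemma}\label{lem-common}
Let $T,T-a\in\Xi$. Let $(f_n)_{n\ge m}$ be a chain of $T$ with $f_n\subset t_n(T)$ and
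$\dist(a,f_m)<\rho\lambda^m$. Then some generalized path from depth $m$ is derived from both $x_T$ and
$x_{T-a}$, and has dimension at most $\dim f_n$ at each depth $n$.
\end{lemma}

\begin{proof}
Let $s_n=t_n(T-a)+a$ be the tile of level $n$ of $T$ containing $a$. By Lemma~\ref{lem-gap} there is a
point $u\in f_m\cap s_m$. By Lemma~\ref{lem-point},
\[
F_n(u)\subset f_n\cap s_n\qquad\text{for all }n\ge m.
\]
So the chain $(F_n(u))_{n\ge m}$ of $T$ lies in the tiles $t_n(T)$, and the chain $(F_n(u)-a)_{n\ge m}$ of
$T-a$ lies in the tiles $t_n(T-a)$. They have the same code, which is the required path by
Lemma~\ref{lem-dict}.
\end{proof}

\begin{proposi}\label{prop-main}
Let $T,T'\in\Xi$, and put $x=x_T$, $y=x_{T'}$.
\begin{enumerate}[(i)]
\item If $(x,y)\in K_m$, then $T'=T-a$ with $|a|\le2D\lambda^m$.
\item If $T'=T-a$ with $|a|<\rho\lambda^m$, then $(x,y)\in K_m$.
\item One has $x\sim y$ if and only if $T'$ is a translate of $T$.
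\end{enumerate}
\end{proposi}

\begin{proof}
(i) By Lemmas~\ref{lem-dict} and~\ref{lem-rigid}, $T'=T-a$, and there is a face $f_m\subset t_m(T)$ with
$f_m-a\subset t_m(T')$. Both tiles contain the origin. So any $u\in f_m$ gives
$|a|\le|u|+|u-a|\le2D\lambda^m$.

(ii) Apply Lemma~\ref{lem-common} to the chain $f_n=t_n(T)$.

(iii) If $x\sim y$, their borders contain a common tail, and (i) applies. Conversely let $T'=T-a$. By
symmetry assume $j=\bd(x)\le\bd(y)$. Lemma~\ref{lem-dict} gives a chain of $j$-dimensional faces
$f_n\subset t_n(T)$. As $\dist(a,f_n)$ does not increase with $n$, Lemma~\ref{lem-common} applies once
the first terms are dropped. The path it provides has a tail in $\Bb^i$ for some $i\le j$. This tail
belongs to $\bo^i(x)\cap\bo^i(y)$, whence
\[
\bd(y)\le i\le j=\bd(x)\le\bd(y).
\]
All these numbers are therefore equal, and $x\sim y$.
\end{proof}

\begin{theo}\label{thm-main}
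Under Hypothesis~\ref{hyp}, border equivalence is an equivalence relation, and
$(x,y)\mapsto(\varphi(x),\varphi(y))$ is a homeomorphism from $\Rr_\Bb$ onto $\Rr_\Xi$.
\end{theo}

\begin{proof}
By Propositions~\ref{prop-rob} and~\ref{prop-main}(iii), the map is a bijection from $\Rr_\Bb$ onto
$\Rr_\Xi$; in particular $\sim$ is an equivalence relation. By Proposition~\ref{prop-main}(i) and (ii), a
sequence in $\Rr_\Bb$ lies eventually in one $K_m$ exactly when its translation vectors are bounded. By
Lemma~\ref{lem-conv} and Proposition~\ref{prop-rob}, the bijection therefore preserves convergence of
sequences in both directions. Both topologies are determined by their convergent sequences.
\end{proof}

The homeomorphism respects products, inverses and the two projections, which gives the following.

\begin{coro}\label{cor-etale}
The relation $\Rr_\Bb$ is \'etale, and its groupoid is isomorphic to $\Gamma_\Xi$ as a topological
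groupoid.
\end{coro}

\section{Comparison with the original definitions}\label{sect-compare}

We first list the differences which have no effect, and then the two which are necessary.

\subsection{Differences of presentation}

\paragraph{Dual diagram}
In~\cite{JS10} depths start at $1$ after a root, and the edges of $\Bb^j$ are renamed as the vertices of a
dual diagram. The paths are the same. A face $f$ is written there as the pair $(p,\col(f))$, where $p$ is
the set of tiles containing $f$. We read ``on the boundary of'' as proper inclusion of faces.

\paragraph{Escaping edges}
Ours are those described in the introduction of~\cite{JS10}. In Definition 3.9 there, a step $f\subset f'$
which raises the dimension is recorded by a pair of faces of the substitute of $f'$, both containing $f$.
For convex polytopes meeting face to face, $f\prec f'$ means that $f$ lies in $f'$ and meets its relative
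interior, so such a pair exists for every escaping edge. If no pair exists, we keep the edge all the same.

Recording a pair with the edge, or admitting further escaping steps $f\subset f'$, does not affect the
proof. Indeed, Lemma~\ref{lem-rigid} only uses that chains increase. The two chains in
Lemma~\ref{lem-common} are translates, so pairs chosen for one serve for the other.

\paragraph{Borders}
In~\cite{JS10}, horizontal edges lower the dimension by one and are iterated, and least borders are
compared as tail classes. This presupposes the following property (see Remark 2.22 and Definition 3.12
there), which holds for convex polytopes meeting face to face.
\begin{itemize}
\item[(R)] Among faces of one level, a proper subface has smaller dimension, and each $j$-dimensional face
$f$ of a tile $t$ belongs to a \emph{flag} $f=g^j\subset\dots\subset g^d=t$ with $\dim g^i=i$.
\end{itemize}
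Theorem~\ref{thm-main} does not need (R). When (R) holds, the two descriptions agree.

\begin{lemma}
Assume \emph{(R)}, and let $x\in\Pi^d_\infty$.
\begin{enumerate}[(i)]
\item If $j=\bd(x)$, all the paths of $\bo^j(x)$ are tail equivalent.
\item For any $j$, every path of $\bo^j(x)$ has a tail obtained from $x$ by $d-j$ horizontal steps of
codimension one.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x=x_T$, and let $(f_n)_{n\ge m}$ be a chain of $j$-dimensional faces with $f_n\subset t_n(T)$.

(i) Let $(g_n)$ be another such chain. The distance between $f_n$ and $g_n$ does not increase, so by
Lemma~\ref{lem-gap} they eventually share a point $u$. For large $n$, the face $F_n(u)\subset f_n\cap g_n$
has dimension $j$, because $j$ is least. Then (R) gives $f_n=F_n(u)=g_n$.

(ii) Fix $u\in f_m$, and let $P$ be the finite set of tiles of level $0$ containing $u$. For non-empty
$S\subset P$, let $g_n(S)$ be the intersection of the ancestors of level $n$ of the tiles of $S$. These
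finitely many increasing sequences all have constant dimension from some level $N\ge m$ on.

Choose a flag $(g^i)$ from $f_N$ to $t_N(T)$. Let $S^i$ be the set of tiles of $P$ whose ancestor of level
$N$ contains $g^i$, and put $g^i_n=g_n(S^i)$. Then $g^i_N=g^i$, so $(g^i_n)_i$ is a flag for every $n\ge N$.
By (R), an $i$-dimensional face is contained in any face of its level which meets it in dimension $i$.
This gives $g^j_n=f_n$ and $g^d_n=t_n(T)$. Applied to the parent of a tile containing $g^i_n$, it also gives
$g^i_n\prec g^i_{n+1}$. The chains $(g^i_n)_{n\ge N}$ are the required intermediate paths.
\end{proof}

Conversely, a composition of steps of codimension one is a horizontal edge in our sense, since decorated
faces determine their subfaces.

\subsection{Two necessary corrections}

Both examples below use a regular subdivision and two labels $\alpha,\beta$. The middle child receives the
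label opposite to that of its parent, and all other children receive $\alpha$. The substitutions are
cellular, primitive and FLC.

They are also aperiodic. Every tiling contains a tile $\beta$, which must be a middle child. This fixes the
grid of parents, whose labels are then read from their middle children. So $\omega$ is injective on
$\Omega$, and it is onto by~\cite{AP98}. A period $a$ of $T$ thus gives a period $\lambda^{-n}a$ of
$\omega^{-n}(T)$ for every $n$, which forces $a=0$.

\begin{exam}[Horizontal edges must match]
Definition 3.13 of~\cite{JS10} asks for a horizontal edge at each depth, but not that successive ones
match. Take unit intervals with
\[
\alpha\mapsto\alpha\alpha\beta\alpha\alpha,\qquad \beta\mapsto\alpha\alpha\alpha\alpha\alpha .
\]
Let $\tau$ be the tile $\alpha$ decorated by two neighbours $\alpha$. Its first and last children are again
of type $\tau$, which gives two edges $L$ and $R$ of $\Bb^1$ from $\tau$ to $\tau$. Both have a horizontal
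edge to the edge $e$ of $\Bb^0$ which sends the point between two tiles $\alpha$ to itself.

Without matching, every infinite word in $L$ and $R$ has the tails of $(e,e,\dots)$ as its $0$-th border.
These uncountably many paths are then border equivalent, whereas every class of $\Rr_\Xi$ is countable.
\end{exam}

\begin{exam}[Horizontal edges must reach escaping edges]
In Definition 3.16 of~\cite{JS10}, a generalized path derived from $x$ must contain at each depth $n$,
alone or in a pair, a vertex of the dual diagram reached from $x_n$ by zero or more steps of codimension
one. Take equilateral triangles, pointing up or down, each cut into four.

Given $N$, choose in a tiling two tiles $A,B$ of level $N+1$ with a common side, and let $v$ be the midpoint
of that side. Their middle children $A',B'$ meet at $v$. Choose tiles of level $0$ in $A'$ and in $B'$ which
contain $v$, and let $x^N,y^N$ be the paths of the tiling centred at their punctures. The translation
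vectors are bounded by $2D$, so a subsequence of $(\varphi(x^N),\varphi(y^N))$ converges in $\Rr_\Xi$.

No side of a middle child lies in a side of its parent. So no step of codimension one leaves $[A',A]$ or
$[B',B]$, and a common derived path starting at depth at most $N$ would have to contain both. This is
impossible: the members of a pair have the same superface, while $A$ and $B$ point in opposite directions.
With the printed definition, no subsequence of $(x^N,y^N)$ converges in $\Rr_\Bb$.

In Definition~\ref{def-diagram}, horizontal edges lead from $[A',A]$ and from $[B',B]$ to the escaping edge
$[v,A\cap B]$, through which the chain of the point $v$ passes.
\end{exam}

\begin{thebibliography}{BJS10}

\bibitem[AP98]{AP98} J.~E. Anderson, I.~F. Putnam, \emph{Topological invariants for substitution tilings
and their associated $C^*$-algebras}, Ergodic Theory Dynam. Systems \textbf{18} (1998), 509--537.

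\bibitem[BJS10]{BJS10} J. Bellissard, A. Julien, J. Savinien, \emph{Tiling groupoids and Bratteli
diagrams}, Ann. Henri Poincar\'e \textbf{11} (2010), 69--99; arXiv:0911.0080.

\bibitem[GS04]{GS04} C. Goodman-Strauss, \emph{Addressing in substitution tilings}, draft, 2004.

\bibitem[HPS92]{HPS92} R.~H. Herman, I.~F. Putnam, C.~F. Skau, \emph{Ordered Bratteli diagrams, dimension
groups and topological dynamics}, Internat. J. Math. \textbf{3} (1992), 827--864.

\bibitem[JS10]{JS10} A. Julien, J. Savinien, \emph{Tiling groupoids and Bratteli diagrams II: structure of
the orbit equivalence relation}, arXiv:1005.2965.

\bibitem[JS15]{JS15} A. Julien, J. Savinien, \emph{$K$-theory of the chair tiling via AF-algebras},
arXiv:1505.05009.

\bibitem[Kel95]{Kel95} J. Kellendonk, \emph{Noncommutative geometry of tilings and gap labelling}, Rev.
Math. Phys. \textbf{7} (1995), 1133--1180.

\bibitem[Liu22]{Liu22} J. Liu, \emph{$K$-theory of two-dimensional substitution tiling spaces from
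AF-algebras}, arXiv:2211.00580.

\bibitem[Mat06]{Mat06} H. Matui, \emph{Affability of equivalence relations arising from two-dimensional
substitution tilings}, Ergodic Theory Dynam. Systems \textbf{26} (2006), 467--480.

\bibitem[Sol98]{Sol98} B. Solomyak, \emph{Nonperiodicity implies unique composition for self-similar
translationally finite tilings}, Discrete Comput. Geom. \textbf{20} (1998), 265--279.

\bibitem[Tat25]{Tat25} S. Tatham, \emph{Finite-state transducers for substitution tilings},
arXiv:2512.16595.

\bibitem[WW21]{WW21} J.~J. Walton, M.~F. Whittaker, \emph{Self-similarity and limit spaces of substitution
tiling semigroups}, arXiv:2112.07652.

\end{thebibliography}

\end{document}
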